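\documentclass[11pt,aps,amssymb,amsmath,nofootinbib,notitlepage,prd]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Color chiral Cherenkov radiation with multiple scattering in quark-gluon plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compute the color chiral Cherenkov radiation to all orders in the scattering of partons by the plasma, for all $1\to2$ channels and helicities and for any slowly varying $\theta(t,\bm x)$. In the harmonic approximation the rates are found in closed form. They contain the Cherenkov and the Landau-Pomeranchuk-Migdal rates as limits, but are not their sum. At energies below $\hat q/b^2$, where $b$ is the chiral magnetic conductivity, the anomalous part of the unpolarized energy loss is quadratic in $b$ rather than linear. The helicity-dependent part remains linear. For massless partons and a class of collision kernels that includes the thermal one, we prove that scattering removes at most half of this linear term.
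\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In a medium that supports the chiral magnetic current, a fast charge radiates even when it moves uniformly \cite{Tuchin18,Huang18}. Hansen and Tuchin extended this chiral Cherenkov effect to QCD and derived the rates of $q\to qg$ and $g\to gg$ \cite{HT24}. They found an energy loss per unit length proportional to the parton energy $E$ and to the chiral magnetic conductivity $b_0$. Their partons do not scatter. However, the radiation takes a time of order $2/b_0$ to form, which is 8~fm for $b_0=50$~MeV, and a parton in quark-gluon plasma scatters many times over such a distance. The purpose of this paper is to include these collisions to all orders.

We use the same effective Lagrangian as \cite{HT24},
\begin{equation}\label{L}
\mathcal L=-\frac12\Tr F_{\mu\nu}F^{\mu\nu}-\frac{c_A}{2}\,\theta\Tr F_{\mu\nu}\tilde F^{\mu\nu},
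\end{equation}
with minimally coupled quarks. The sign convention is such that the last term equals $c_A\theta\,\bm E^a\cdot\bm B^a$. For constant $b_0=c_A\dot\theta$, a hard gluon of helicity $\lambda=\pm1$ and thermal mass $m_g$ obeys
\begin{equation}\label{disp}
\omega^2=\bm k^2-\lambda b_0|\bm k|+m_g^2 .
\end{equation}
One of the two branches becomes spacelike at large $|\bm k|$, which allows $1\to2$ decays. We shall let $\theta$ depend on both time and position.

The rates of \cite{HT24} have since been iterated into a cascade \cite{HT25} and generalized to a time-dependent $b_0$ \cite{Tuchin26}, in both cases without collisions. In QED, bremsstrahlung in a chiral medium has been computed for a single scattering \cite{HT23,KT26}. That cross section has a Cherenkov resonance, which is regulated by introducing a width. The authors of \cite{HT25} point out that it is difficult to combine the conventional and the anomalous radiation in one framework, and suggest giving them separate collision integrals. The process $g\to gg$ in a spatial gradient of $\theta$ was left open in \cite{HT24}.

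The conventional radiation, including the Landau-Pomeranchuk-Migdal (LPM) effect \cite{Migdal}, is described by the formalism of Baier, Dokshitzer, Mueller, Peign\'e, Schiff and Zakharov (BDMPS-Z) \cite{BDMPS,Zakharov,BDMS}. It is known from dilepton and heavy-neutrino production that the LPM resummation can also accommodate an open $1\leftrightarrow2$ channel \cite{AGMZ,GL}. The influence of scattering on Cherenkov emission in an ordinary dielectric has been studied as well \cite{MW,Width}. We build on these ideas. To our knowledge the resulting rates in a chiral medium, the bounds on their helicity dependence and the energy loss derived below are new.

In Sec.~\ref{sec:phase} we show that at high energy the anomaly reduces to a phase at the splitting vertex. The main result, the rates for all channels and helicities, is obtained in Sec.~\ref{sec:rate}. Sec.~\ref{sec:bounds} establishes bounds that do not rely on the harmonic approximation. Sec.~\ref{sec:loss} deals with the energy loss, finite media and fluctuating domains, and Sec.~\ref{sec:sum} contains the summary.

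\section{The anomalous phase of the splitting vertex}\label{sec:phase}

Let the jet move along $z$. We use $x^+=(t+z)/2$, $x^-=t-z$ and the gauge $A_-=0$. On the jet trajectory $x^+=t$. Up to a total derivative, the anomalous term in \eqref{L} is proportional to
\begin{equation}\label{CS}
c_A\partial_\mu\theta\,\epsilon^{\mu\nu\rho\sigma}\Big(A^a_\nu\partial_\rho A^a_\sigma+\frac g3f^{abc}A^a_\nu A^b_\rho A^c_\sigma\Big).
\end{equation}
If $\varepsilon\ll1$ is the typical splitting angle, the high-energy counting is
\begin{equation}
\partial_-\sim E,\qquad \partial_\perp,\ gA_\perp\sim\varepsilon E,\qquad \partial_+,\ gA_+\sim\varepsilon^2E,\qquad c_A\partial_\mu\theta\lesssim\varepsilon^2E .
\end{equation}
The field of the scattering centers is part of $A_+$. The Yang-Mills term is of order $\varepsilon^4$. In \eqref{CS}, the terms with $\partial_-\theta$ are of order $\varepsilon^6$ and those with $\partial_\perp\theta$ are of order $\varepsilon^5$. The cubic term that multiplies $\partial_+\theta$ contains $A_-$ and vanishes. At leading power there is therefore no anomalous vertex, either among the hard gluons or between a hard gluon and the medium.

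A single quadratic term survives. Its coefficient can be read off from transverse waves along $z$, for which $\bm E^a\cdot\bm B^a=-\epsilon^{ij}\partial_+A^a_i\partial_-A^a_j$. Integration by parts gives
\begin{equation}\label{Ltheta}
\mathcal L_\theta=\frac b2\,\epsilon^{ij}A^a_i\partial_-A^a_j,\qquad
b(t)=c_A(\partial_t+\partial_z)\theta\,\big|_{\text{trajectory}} .
\end{equation}
We assume that $b$ varies little over the transverse size of the splitting. For uniform $\theta$, $b=b_0$.

Together with the kinetic term $\partial_+A_i\partial_-A_i-\frac12(\nabla_\perp A_i)^2$, Eq.~\eqref{Ltheta} yields $(2\partial_+\partial_--\nabla_\perp^2)A_i=b\,\epsilon^{ij}\partial_-A_j$. For $A_i\propto(1,i\lambda)e^{-i\omega x^-}$ this becomes
\begin{equation}
i\partial_+A=\Big(-\frac{\nabla_\perp^2}{2\omega}-\frac{\lambda b}{2}\Big)A ,
\end{equation}
in agreement with \eqref{disp}. Since \eqref{Ltheta} contains neither $A_+$ nor $\partial_+A_i$, it changes neither the constraint nor the commutation relations. The light-front Hamiltonian in the field of the medium is thus
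\begin{equation}\label{H}
H=H_{\rm QCD}-\tfrac12\,b(t)\,\Sigma ,
\end{equation}
where $\Sigma$ is the sum of the helicities of the hard gluons.

Free propagation and eikonal scattering conserve $\Sigma$. A splitting changes it by an integer $\Lambda$. In the interaction picture defined by the last term of \eqref{H}, the only trace of the anomaly is a factor $e^{-i\Lambda c_A\theta(t)/2}$ at the splitting vertex. If the splitting occurs at $t_1$ in the amplitude and at $t_2$ in its conjugate, the probability acquires the factor
\begin{equation}\label{phase}
\exp\Big\{\frac{i\Lambda}{2}\int_{t_1}^{t_2}b\,dt\Big\}=\exp\Big\{\frac{i\Lambda c_A}{2}\,[\theta(t_2)-\theta(t_1)]\Big\}.
\end{equation}
For a free gauge boson this is the familiar rotation of the polarization plane \cite{CFJ,HS}, and it was used for collisionless splittings in \cite{Tuchin26}. What we need in addition is that \eqref{phase} depends on neither the colors nor the transverse positions of the partons. It therefore passes through the average over the scattering field at every order in opacity. The argument also settles the case of a spatial gradient: in every channel, including $g\to gg$, it enters only through $b$.

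\section{The radiation rate}\label{sec:rate}

Consider the splitting $a\to cd$, where $c$ carries the energy fraction $x$. Define
\begin{equation}\label{Delta}
M=x(1-x)E,\qquad \Delta_0=\frac{(1-x)m_c^2+xm_d^2-x(1-x)m_a^2}{2M},\qquad \Delta=\Delta_0-\frac{\Lambda b}{2}.
\end{equation}
We take the following result from \cite{Zakharov,BDMS}, in the form given in \cite{Arnold}. At $b=0$, the medium-induced spectrum of a parton created at $t=0$ is
\begin{equation}\label{BDMPSZ}
\frac{dI}{dx}=\frac{\alpha_sP(x)}{M^2}\re\int_0^\infty\! dt_1\int_{t_1}^\infty\! dt_2\;e^{-i\int_{t_1}^{t_2}\Delta_0\,dt}\,
\bm\nabla_1\!\cdot\!\bm\nabla_2\,G(\bm r_2,t_2;\bm r_1,t_1)\Big|_{\bm r_1=\bm r_2=0}-(\text{vacuum}).
\end{equation}
Here $P$ is the splitting function and $G$ is the propagator of the two-dimensional Hamiltonian $-\nabla^2/2M-iV$, with
\begin{equation}\label{V}
V(r)=\frac{C_c+C_d-C_a}{2}\,v(r)+\frac{C_a+C_c-C_d}{2}\,v\big((1-x)r\big)+\frac{C_a+C_d-C_c}{2}\,v(xr).
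\end{equation}
The $C$'s are the Casimir factors, and $v(r)=\int\frac{d^2q}{(2\pi)^2}\,\mathcal C(q)(1-e^{i\bm q\cdot\bm r})$, where $\mathcal C(q)$ is the collision kernel per unit Casimir.

Eq.~\eqref{BDMPSZ} holds for each helicity channel separately. Indeed, scattering conserves helicity, each vertex is proportional to $\sqrt P\,(k_x\pm ik_y)$, and the antisymmetric part $\bm\nabla_1\times\bm\nabla_2G$ vanishes at the origin because $V$ is isotropic. Let $h=\pm1$ be the sign of the helicity of the parent. All nonvanishing splitting functions \cite{AP} have $\Lambda=\pm h$. We denote their sums by $P_\pm$ and list them in Table~\ref{tab}. By \eqref{phase}, the chiral medium is described by replacing $\Delta_0$ with $\Delta$ in \eqref{BDMPSZ}.

\begin{table}[ht]
\caption{Splitting functions with $\Lambda=h$ ($P_+$) and $\Lambda=-h$ ($P_-$), and the effective transport coefficient for $N_c=3$. In $g\to gg$ each splitting is counted once by taking $0<x<1/2$.}\label{tab}
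\begin{ruledtabular}
\begin{tabular}{lccc}
Channel & $P_+$ & $P_-$ & $\hat q_x/\hat q$\\ \hline
$q\to gq$ & $C_F/x$ & $C_F(1-x)^2/x$ & $1-x+4x^2/9$\\
$g\to gg$ & $N_c/[x(1-x)]$ & $N_c[x^4+(1-x)^4]/[x(1-x)]$ & $1-x+x^2$\\
$g\to q\bar q$ & $0$ & $N_f[x^2+(1-x)^2]/2$ & $4/9-x(1-x)$
\end{tabular}
\end{ruledtabular}
\end{table}

It is convenient to write, with $\tau=t_2-t_1$,
\begin{equation}\label{F}
\bm\nabla_1\!\cdot\!\bm\nabla_2G\big|_0=-\frac{M^2}{\pi}\frac{F(t_2,t_1)}{(\tau-i0)^2},\qquad
G\big|_0=\frac{M}{2\pi i}\frac{F_0(t_2,t_1)}{\tau-i0},
\end{equation}
so that $F=F_0=1$ when $V=0$. The $i0$ arises from cutting off large transverse momenta, and it leaves a finite contact term because
$\int_0^\infty d\tau\,\re\,[i\Delta\tau/(\tau-i\eta)^2]=-\pi\Delta/2$ for any $\eta>0$.
For partons that are massless in vacuum we obtain
\begin{equation}\label{general}
\frac{dI}{dx}=\alpha_sP\left\{-\frac12\int_0^\infty\Delta\,dt+\frac1\pi\int_0^\infty\! dt_1\int_{t_1}^\infty\!\frac{dt_2}{\tau^2}\Big[1-\re\Big(e^{-i\int_{t_1}^{t_2}\Delta\,dt}F(t_2,t_1)\Big)\Big]\right\}.
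\end{equation}
This holds for any profile of the density and of $\theta$ along the path.

In a long uniform medium $F$ depends only on $\tau$, and the rate is
\begin{equation}\label{R}
\frac{dW}{dx}=\alpha_sP(x)\,R(\Delta),\qquad
R(\Delta)=-\frac\Delta2+\frac1\pi\int_0^\infty\frac{dt}{t^2}\Big[1-\re\big(e^{-i\Delta t}F(t)\big)\Big].
\end{equation}
Eq.~\eqref{R} applies to heavy quarks too, since the vacuum term does not grow with time. A Dirac mass $m$ adds the channel $q_h\to g_hq_{-h}$, which has $\Lambda=h$. Its vertex is independent of $\bm k$, so that $P\,\bm\nabla_1\cdot\bm\nabla_2G$ is replaced by $C_Fm^2x^3G$ \cite{Zakharov}:
\begin{equation}\label{flip}
\frac{dW_{\rm flip}}{dx}=\frac{\alpha_sC_Fm^2x^3}{2M}R_0(\Delta),\qquad
R_0(\Delta)=\frac12+\frac1\pi\int_0^\infty\frac{dt}{t}\im\big(e^{-i\Delta t}F_0(t)\big).
\end{equation}
The corresponding term in $g\to q\bar q$ has $m^2/2$ per flavor in place of $C_Fm^2x^3$, and $\Lambda=-h$.

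Without scattering, $R=\max(-\Delta,0)$ and $R_0=\Theta(-\Delta)$. For example, for $b>0$ the sum of \eqref{R} and \eqref{flip}, averaged over the quark helicity, becomes
\begin{equation}
\frac{dW_{q\to gq}}{dx}=\frac{\alpha_s}{3x^2E}\Big\{[1+(1-x)^2](bxE-m_g^2)-2m^2x^2\Big\}\,\Theta(-\Delta).
\end{equation}
This is the rate of \cite{HT24} with $m_g=\omega_p$. The gluon rates of \cite{HT24} follow in the same way.\footnote{The arXiv version of \cite{HT24} prints the overall factor as $\alpha_sg^2$. We find $\alpha_s$, as does \cite{HT25}, and we use this normalization in all comparisons.}

We now evaluate \eqref{R} in the harmonic approximation $N_cv(r)=\hat qr^2/4$, where $\hat q$ is the transport coefficient of a gluon. Then $V=\hat q_xr^2/4$, with $\hat q_x$ given in Table~\ref{tab}. The oscillator propagator yields
\begin{equation}\label{HO}
F=F_0^2=\Big(\frac{\kappa t}{\sinh\kappa t}\Big)^2,\qquad \kappa=(1+i)\gamma,\qquad \gamma=\frac12\sqrt{\frac{\hat q_x}{M}} .
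\end{equation}
Hence $R=\max(-\Delta,0)+\pi^{-1}\re K(i\Delta)$, where
\begin{equation}\label{K}
K(s)=\int_0^\infty\! dt\,e^{-st}\Big(\frac1{t^2}-\frac{\kappa^2}{\sinh^2\kappa t}\Big)
=\kappa+s\Big[\ln\frac{s}{2\kappa}-\psi\Big(1+\frac{s}{2\kappa}\Big)\Big],\qquad \re s\ge0 .
\end{equation}
To get the second form, note that the bracket in the integrand is the derivative of $\kappa\coth\kappa t-1/t$, integrate by parts, and use Binet's formula
$\int_0^\infty du\,e^{-zu}\big(\frac12\coth\frac u2-\frac1u\big)=\ln z+\frac1{2z}-\psi(1+z)$.

For $s=i\Delta$ we have $s/2\kappa=(1+i)\sigma$ with $\sigma=\Delta/4\gamma$. Its phase is $\pi/4$ for $\Delta>0$ and $-3\pi/4$ for $\Delta<0$. The logarithm therefore contributes $-\Delta/4$ or $3\Delta/4$ to $R$, which exactly cancels the kink of the Cherenkov term. For either sign of $\Delta$,
\begin{subequations}\label{main}
\begin{align}
R(\Delta)&=\frac\gamma\pi-\frac\Delta4+\frac\Delta\pi\im\psi\big(1+(1+i)\sigma\big)
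=\frac\gamma\pi-\frac\Delta4+\frac{\Delta^2}{4\pi\gamma}\sum_{n=1}^\infty\frac1{(n+\sigma)^2+\sigma^2},\label{mainR}\\
R_0(\Delta)&=\frac14-\frac1\pi\im\psi\big(\tfrac12+(1+i)\sigma\big).
\end{align}
\end{subequations}
The second line follows in the same way from
$\int_0^\infty dt\,e^{-st}(\kappa/\sinh\kappa t-1/t)=\ln(s/2\kappa)-\psi(\frac12+s/2\kappa)$.

Eqs.~\eqref{Delta}, \eqref{R}, \eqref{flip} and \eqref{main} give the rates in closed form for all $x$, helicities and masses, and for any ratio $b/\gamma$. For $\sigma>0$, the combinations $6\pi\sigma R/\gamma$ and $48\pi\sigma^2R_0$ are Migdal's two functions \cite{Migdal}. The Cherenkov radiation is their continuation to $\sigma<0$. The rates are analytic in $b$ and $E$, so the thresholds of \cite{HT24} are smoothed out, and no resonance width has to be introduced.

Further simplification occurs when $\Delta_0\ll\gamma$ and the masses can be dropped. Take $b>0$ and write $R(-\Lambda b/2)=R_e+\Lambda R_o$. In the even part, the two series from \eqref{mainR} combine into
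\begin{equation*}
\sum_{n=-\infty}^\infty\frac1{(n+\sigma)^2+\sigma^2}=\frac\pi\sigma\,\frac{\sinh2\pi\sigma}{\cosh2\pi\sigma-\cos2\pi\sigma},
\end{equation*}
with the term $\gamma/\pi$ supplying $n=0$. Setting $\sigma=b/8\gamma$ and $y=2\pi\sigma=\pi b/4\gamma$, we find
\begin{subequations}\label{eo}
\begin{align}
R_e&=\frac b4\,\frac{\sinh y}{\cosh y-\cos y}
=\frac\gamma\pi+\frac{b^2}{16\pi\gamma}\sum_{n=1}^\infty\frac{n^2+2\sigma^2}{n^4+4\sigma^4},\label{Re}\\
R_o&=\frac b8+\frac{b\sigma^2}{\pi}\sum_{n=1}^\infty\frac{n}{n^4+4\sigma^4}.\label{Ro}
\end{align}
\end{subequations}
For $y\to\infty$ both functions approach the collisionless value $b/4$. For $y\to0$, $R_e\to\gamma/\pi$, which is the LPM rate, while $R_o\to b/8$.

Since $(1+u)/(1+u^2)\le(1+\sqrt2)/2$, the series in \eqref{Re} gives, for all $y$,
\begin{equation}\label{ineq}
0<R_e-\frac\gamma\pi\le\frac{1+\sqrt2}{12}\,y\,\frac b4 .
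\end{equation}
It follows that $R_e<\gamma/\pi+b/4$ always. For $y\le4$ this is a consequence of \eqref{ineq}. For $y>4$ it follows from $R_e\le(b/4)\coth(y/2)<(b/4)(1+1/y)$ and $\gamma/\pi=b/4y$. Adding the Cherenkov and LPM rates, as separate collision integrals would do, thus always overestimates the unpolarized rate.

\section{Bounds for a general collision kernel}\label{sec:bounds}

The harmonic approximation has only logarithmic accuracy. We now show that its main consequences hold for all potentials of the form $V(r)=\phi(r^2)\not\equiv0$ with
\begin{equation}\label{class}
\phi(z)=\phi_1z+\int_0^\infty ds\,\nu(s)\,(1-e^{-sz}),\qquad \phi_1\ge0,\quad \nu\ge0\ \text{nonincreasing},
\end{equation}
and $\phi(z)=O(|z|^p)$ at small $z$ for some $0<p\le1$. For such potentials $R$ is twice continuously differentiable, $R(\Delta)-\max(-\Delta,0)\to0$ as $|\Delta|\to\infty$, and
\begin{subequations}\label{bounds}
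\begin{align}
&R''(\Delta)\ge0,\qquad -\tfrac12\le R'(\Delta)\le0\qquad\text{for }\Delta\ge0,\label{b1}\\
&-\tfrac12\le R'(0)\le-\tfrac14 .\label{b2}
\end{align}
\end{subequations}

Before deriving this, we check that \eqref{class} includes the leading-order thermal kernel $\mathcal C(q)=g^2Tm_D^2/[q^2(q^2+m_D^2)]$ \cite{AGZ}. Write it as $g^2T\int_0^\infty du\,(1-e^{-um_D^2})e^{-uq^2}$ and integrate over $\bm q$. Then $v(\xi r)$ has the form \eqref{class} with
\begin{equation}
\nu_\xi(s)=\frac{g^2T}{4\pi s}\big(1-e^{-\xi^2\zeta}\big),\qquad
-\nu_\xi'(s)=\frac{g^2T}{4\pi s^2}f(\xi^2\zeta),\qquad \zeta=\frac{m_D^2}{4s},
\end{equation}
where $f(\zeta)=1-e^{-\zeta}+\zeta e^{-\zeta}$ obeys $\min(\zeta,1)\le f(\zeta)\le2\min(\zeta,1)$. In $g\to gg$ all coefficients in \eqref{V} are positive, so $\nu$ decreases. Each quark channel has one negative coefficient, $-1/2N_c$, with $\xi\le1$. It also has a coefficient $N_c/2$ with $\xi\ge1/2$. Their joint contribution to $-\nu'$ is at least a positive multiple of $(N_c/8-1/N_c)\min(\zeta,1)$, which is positive for $N_c=3$. Thus $\nu$ decreases to zero in every channel.

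The property of \eqref{class} that we need is
\begin{equation}\label{sector}
0\le\arg\phi(z)\le\arg z\qquad\text{for}\quad0\le\arg z\le\pi/2 .
\end{equation}
Clearly $\re\phi\ge0$. Next, $\im\phi\ge0$, because the sine transform of the nonincreasing function $\nu(s)e^{-s\re z}$ is nonnegative. Finally, $\phi(z)/z=\phi_1+\int_0^\infty ds\,e^{-sz}\int_s^\infty\nu$, so $\im(\phi/z)\le0$ for the same reason. These three inequalities give \eqref{sector}.

We next represent $F$ as an average over paths. Only the partial wave $r^i\chi(r)$ contributes to $\bm\nabla_1\cdot\bm\nabla_2G$ at the origin. On this wave the two-dimensional Laplacian acts as $\chi''+3\chi'/r$, which is the radial Laplacian in four dimensions. So $F$ is the four-dimensional amplitude to return to the origin, divided by its free value. For negative imaginary $t$ the Feynman-Kac formula gives
\begin{equation}\label{FK}
F(t)=\big\langle e^{-tU(it)}\big\rangle,\qquad U(z)=\int_0^1du\,\phi\big(z|B_u|^2/M\big),
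\end{equation}
where $B_u$ is a standard four-dimensional Brownian bridge with $B_0=B_1=0$. The function $U$ inherits \eqref{sector}. Hence for $\arg t=-\alpha$, with $0\le\alpha\le\pi/2$,
\begin{equation}\label{argU}
-\alpha\le\arg\,[tU(it)]\le\pi/2-2\alpha .
\end{equation}
In particular $\re[tU(it)]\ge0$, so the right-hand side of \eqref{FK} is bounded and analytic in this quadrant. The left-hand side is analytic there as well, because the expectation values of $-\nabla^2/2M-iV$ lie in the fourth quadrant. Eq.~\eqref{FK} therefore extends to real $t$.

For small real $t$, Eq.~\eqref{FK} gives $1-F=O(t^{1+p})$. For large real $t$, $F=O(t^{-2})$. If $\nu=0$ this follows from \eqref{HO}. Otherwise $\re\phi(i\rho)=\int\nu(s)(1-\cos s\rho)\,ds$ exceeds a positive constant for all $\rho\ge\rho_0>0$. For each $u\in[\frac14,\frac34]$, the probability that $t|B_u|^2/M<\rho_0$ is $O(t^{-2})$. By Markov's inequality, the probability that this happens on more than half of the interval is also $O(t^{-2})$. On all other paths $|e^{-tU}|$ is exponentially small in $t$.

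These estimates make $(1-F)/t^2$ integrable, and the Cherenkov limit at $|\Delta|\to\infty$ follows from the Riemann-Lebesgue lemma. They also allow us to differentiate \eqref{R} twice:
\begin{equation}\label{derivs}
R'=-\frac12-\frac1\pi\int_0^\infty\frac{dt}t\im\big(e^{-i\Delta t}F\big),\qquad
R''=\frac1\pi\re\int_0^\infty dt\,e^{-i\Delta t}F .
\end{equation}

We evaluate these integrals path by path. Let $\Delta>0$, insert a factor $e^{-\eta t}$ with $\eta>0$, and define
\begin{equation}
X(t)=(\eta+i\Delta)t+tU(it).
\end{equation}
Consider the sector $-\alpha_*\le\arg t\le0$. We may always take $\alpha_*=\pi/2$, and we may take $\alpha_*=\pi/4$ if $\Delta<\eta$. By \eqref{argU}, $\im X>0$ on the real axis, $\im X<0$ on the ray $\arg t=-\alpha_*$, and $\re X\ge\min(\eta,\Delta)|t|$ throughout the sector.

Fix $w>0$, and follow $X-w$ out along the ray, around a large arc and back along the real axis. It starts at $-w$, passes through the lower, right and upper half-planes in turn, and returns to $-w$. By the argument principle, $X(t)=w$ has exactly one root $t(w)$ in the sector, and this root is simple. As $w$ grows, $t(w)$ traces a smooth curve from $0$ to $\infty$.

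Deform the integration contour onto this curve. The large arc does not contribute. In the integral with $dt/t$, the small arc at the origin contributes $i\arg t$, which cancels the boundary term when we integrate by parts in $w$. The result is
\begin{equation}\label{steep}
\int_0^\infty\frac{dt}t\im e^{-X}=\int_0^\infty dw\,e^{-w}\arg t(w),\qquad
\int_0^\infty dt\,e^{-X}=\int_0^\infty dw\,e^{-w}\,t(w).
\end{equation}
The first integral lies between $-\alpha_*$ and $0$, and the second has a positive real part.

We now average over paths, which is allowed by absolute convergence at $\eta>0$, and remove the regulator by dominated convergence. Taking $\alpha_*=\pi/2$ and $\eta\to0$ in \eqref{derivs} proves \eqref{b1} for $\Delta>0$, and for $\Delta=0$ by continuity. Taking $\alpha_*=\pi/4$ and $\Delta=\eta/2\to0$ proves \eqref{b2}.

Both ends of \eqref{b2} are sharp. For $V\propto r^{2p}$ and $\Delta=0$, the curve is the ray $\arg t=-\pi p/(2+2p)$. Then $R'(0)=-1/(2+2p)$, which runs from $-1/2$ as $p\to0$ to $-1/4$ at $p=1$.

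There are three physical consequences. First, since $R$ is twice differentiable, the anomalous change of the unpolarized rate is $O(b^2)$ at small $b$. The term proportional to $|b|$ in the collisionless massless rate is absent. Second, below the Cherenkov threshold, $0<b<2\Delta_0$, the channel $\Lambda=1$ is at least as fast as $\Lambda=-1$, and the anomaly cannot lower the unpolarized rate. Third, for massless partons at first order in $b$,
\begin{equation}\label{half}
\frac b8\le R_o\le\frac b4 .
\end{equation}
However strong the scattering is, at least half of the collisionless helicity asymmetry of the rate survives.

\section{Energy loss in quark-gluon plasma}\label{sec:loss}

We return to the harmonic approximation and neglect the masses. This requires $M\gg m_g^4/\hat q$, which is about $0.1$~GeV for the parameters used below. The energy loss of a parton of helicity $h$ to gluon radiation is
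\begin{equation}\label{loss}
-\frac{dE_h}{dz}=\alpha_sE\int dx\,x\,\big[(P_++P_-)R_e+h(P_+-P_-)R_o\big].
\end{equation}
For a gluon we integrate over $0<x<1/2$, so that the softer daughter is the one counted as lost. Ref.~\cite{HT24} integrates over $0<x<1$ instead, which assigns a loss $E/2$ to every $g\to gg$ splitting and produces the logarithms found there.

The competition between the two mechanisms is controlled by a single energy $E_*$:
\begin{equation}
y=\frac\pi2\sqrt{\frac E{E_*}}\sqrt{\frac{x(1-x)\hat q}{\hat q_x}},\qquad E_*=\frac{\hat q}{b^2}.
\end{equation}
For $E\gg E_*$, $R_e$ differs from $b/4$ by exponentially small terms, except in endpoint regions of $x$ whose width is of order $E_*/E$. An unpolarized quark then loses
\begin{equation}\label{high}
-\frac{dE}{dz}=\frac49\,\alpha_sbE+O\Big(\frac{\alpha_s\hat q}{b}\Big).
\end{equation}
The first term is the result of \cite{HT24}. Note that \eqref{high} is the whole radiative loss. The conventional term, of order $\alpha_s\sqrt{\hat qE}$, has dropped out.

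For $E\ll E_*$ we have $R_e\approx\gamma/\pi+\pi b^2/96\gamma$ and $R_o\approx b/8$. The conventional loss is then supplemented by
\begin{equation}\label{low}
-\frac{dE_h}{dz}\bigg|_{\rm anom}=h\,k_a\,\alpha_sbE
+\frac{\pi\alpha_sb^2E^{3/2}}{48}\int dx\,x\,(P_++P_-)\sqrt{\frac{x(1-x)}{\hat q_x}} ,
\end{equation}
where $k_a=\frac18\int dx\,x(P_+-P_-)$, so that $k_q=1/9$ and $k_g=43/256$. The helicity-dependent term does not depend on $\hat q$. The unpolarized term scales as $b^2E^{3/2}/\sqrt{\hat q}$ rather than $bE$.

We can also bound the unpolarized term at all energies. The maximum of $x(1-x)\hat q/\hat q_x$ is $3/7$ for $q\to gq$ and $1/3$ for $g\to gg$. Eq.~\eqref{ineq} then implies, for both quarks and gluons,
\begin{equation}\label{ratio}
\frac{\text{unpolarized anomalous loss with scattering}}{\text{massless Cherenkov loss without scattering}}<0.21\sqrt{\frac E{E_*}} .
\end{equation}
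Ref.~\cite{HT24} uses $T=300$~MeV and $b=50$~MeV. Taking $\hat q\approx10T^3=0.27$~GeV$^3$, which is the quark value of \cite{JET} rescaled to a gluon, we get $E_*\approx108$~GeV. The ratio \eqref{ratio} is then below $9\%$ at $E=20$~GeV and below $20\%$ at $E=100$~GeV. At these energies the collisionless approximation does not apply.

The polarization of a jet is driven by the difference between the total splitting rates of right- and left-handed gluons, $W_R-W_L=2\alpha_s\sum\int dx\,(P_+-P_-)R_o$, where the sum is over the two channels. This difference is infrared finite. The integral of $P_+-P_-$ is $11N_c/6$ for $g\to gg$ and $-N_f/3$ for $g\to q\bar q$. Therefore
\begin{equation}\label{dichroism}
W_R-W_L=\alpha_sb\,\Big(\frac{11N_c}3-\frac{2N_f}3\Big)\times
\begin{cases}1/8,&E\ll E_*,\\ 1/4,&E\gg E_*.\end{cases}
\end{equation}
Scattering changes it only by a factor of two.

So far the medium was long compared with the formation time. At $E=100$~GeV and $x=1/2$ that time is $1/\gamma\approx5$~fm, so finite size matters. Let the plasma and the chiral domain occupy $0<t<L$. For a harmonic potential $F/\tau^2=1/S^2$, where $\partial_{t_2}^2S=\kappa^2(t_2)S$, with $S=0$ and $\partial_{t_2}S=1$ at $t_2=t_1$ \cite{Arnold}. If both times are inside the medium, $S=\kappa^{-1}\sinh\kappa\tau$. If $t_1=L-\ell$ and $t_2>L$, then $S=\kappa^{-1}\sinh\kappa\ell+(t_2-L)\cosh\kappa\ell$, and $\int_L^\infty dt_2/S^2=2\kappa/\sinh2\kappa\ell$. The region $t_1>L$ cancels against the vacuum. Eq.~\eqref{general} thus reduces to a single integral:
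\begin{equation}\label{slab}
\frac{dI}{dx}=\alpha_sP\left\{\frac{\Lambda bL}4+\frac1\pi\int_0^Ld\tau\left[\frac L{\tau^2}-\re\,e^{i\Lambda b\tau/2}\Big(\frac{(L-\tau)\kappa^2}{\sinh^2\kappa\tau}+\frac{2\kappa}{\sinh2\kappa\tau}\Big)\right]\right\}.
\end{equation}
At $b=0$ this is the known spectrum $(\alpha_sP/\pi)\ln|\cosh\kappa L|$ \cite{BDMS,Arnold}. For $\gamma L\to0$ and $bL\ll1$ it becomes $\alpha_sP\,[\Lambda bL/4+b^2L^2/8\pi]$. In a thin medium, too, the helicity-dependent part is linear in $b$ and the unpolarized part is quadratic.

Finally, the sign of $b$ is expected to vary from one domain to the next. Suppose that $b(t)=\pm b$ flips at random with rate $\Gamma$, independently of the scattering field, and that both signs are equally likely. The average $\chi(\tau)$ of the phase \eqref{phase} then obeys $\chi''+2\Gamma\chi'+b^2\chi/4=0$, with $\chi(0)=1$ and $\chi'(0)=0$. The solution is
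\begin{equation*}
\chi=\sum_\pm a_\pm e^{-s_\pm\tau},\qquad s_\pm=\Gamma\pm\delta,\qquad \delta=\sqrt{\Gamma^2-b^2/4},\qquad a_\pm s_\pm=\mp\frac{b^2}{8\delta}.
\end{equation*}
The averaged rate function is $\bar R=\pi^{-1}\re\,[\int_0^\infty d\tau\,(1-\chi)/\tau^2+\sum_\pm a_\pm K(s_\pm)]$. The integral equals $-\sum_\pm a_\pm s_\pm\ln s_\pm$ and cancels the logarithms in \eqref{K}. Hence
\begin{equation}\label{random}
\bar R=\frac\gamma\pi+\frac{b^2}{8\pi}\re\left\{\frac1\delta\Big[\psi\Big(1+\frac{s_+}{2\kappa}\Big)-\psi\Big(1+\frac{s_-}{2\kappa}\Big)\Big]\right\}.
\end{equation}
At $\Gamma=0$ this reproduces \eqref{Re}. For $\Gamma\gg b,\gamma$ the anomalous term falls off as $(b^2/8\pi\Gamma)\ln(\Gamma/\gamma)$.

\section{Summary and outlook}\label{sec:sum}

We have treated the color chiral Cherenkov radiation and the medium-induced radiation as a single process. The spectrum for arbitrary profiles of the density and of $\theta$ is \eqref{general}. In a uniform plasma the rates are \eqref{R} and \eqref{flip}, with the closed forms \eqref{main} and \eqref{eo}. The rates of \cite{HT24} are recovered as $\hat q\to0$. For the parameters considered there, scattering removes most of the unpolarized anomalous energy loss, see \eqref{ratio}. The helicity dependence is much more robust, as shown by \eqref{half} and \eqref{dichroism}.

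These results rest on several assumptions. First, we worked at leading power in the energy and at first order in the splitting vertex. All partons are taken to be much harder than the temperature, and overlapping splittings are neglected.

Second, the collision kernel is an input, and rates at different $b$ are compared at fixed $\mathcal C(q)$. We have not computed how the anomaly modifies the soft fields of the plasma, which include unstable modes \cite{AY}. The closed forms require the harmonic approximation. For the thermal kernel we have the exact representation \eqref{R}, \eqref{FK}, the Cherenkov limit and the bounds \eqref{bounds}. We have not extended those bounds to $\Delta<0$.

Third, the Lagrangian \eqref{L} is a model. The parity-odd hard-thermal-loop self-energy generated by a chiral chemical potential depends on frequency and vanishes on the light cone \cite{AY}. Thus $b$ should be understood as the coefficient seen by hard gluons, and its relation to the chiral imbalance of the quarks is an open question \cite{Tuchin26}. Any other helicity-dependent dispersion relation of the same order changes only the value of $\Delta$ in \eqref{R}.

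Since the anomaly enters through the shift $\Delta_0\to\Delta_0-\Lambda b/2$, it can be added directly to existing solvers of the BDMPS-Z equations, provided that they keep track of helicity. The resulting rates can then replace the collisionless ones in the cascade equations of \cite{HT25}.

\end{document}
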